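\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\title{Hamiltonian cycles in 7-connected 1-planar graphs\\ with almost full crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1956, Tutte proved that every 4-connected planar graph is Hamiltonian. It is not known whether any degree of connectivity has this effect on 1-planar graphs. The question is open even for {\em weakly locally maximal} graphs, where the ends of any two crossing edges induce $K_4$ or $K_4$ minus an edge. We show that a 7-connected graph in this class is Hamiltonian unless it has a 7-cut of one specific shape. In particular, it is Hamiltonian if every 7-cut isolates a vertex. The excluded shape and the 6-connected case remain open.
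\end{abstract}

\section{Introduction}

A graph is {\em 1-planar} if it has a drawing in which no edge is crossed twice. Such a graph is at most 7-connected. Biedl and Wittnebel \cite{BW} found tight bounds on the size of matchings in 1-planar graphs of minimum degree 3, 4 and 5; see \cite{HOD,deg7} for larger degrees. They asked whether 6- or 7-connectivity forces a near-perfect matching. Behind this lies the older question of whether Tutte's theorem \cite{Tutte} has an analogue for 1-planar graphs \cite{HMS,Biedl,FHM}.

The answer depends on the crossings. A crossing is {\em full} if its four endpoints induce $K_4$, and {\em almost full} if they induce $K_4$ minus an edge. A 1-planar drawing with only these two types of crossing is {\em weakly locally maximal}, and so is a graph that has such a drawing. Fabrici et al.~\cite{FHM} showed that a 4-connected graph with such a drawing is Hamiltonian if at most three crossings are almost full. They also showed that without this bound even 5-connectivity does not give a Hamiltonian path (see also \cite{Biedl}). Zhang, Huang and Ouyang \cite{ZHO} proved that 6-connectivity gives a near-perfect matching, in a somewhat larger class. They list the Hamiltonicity of 6-connected weakly locally maximal graphs as open.

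We give what appears to be the first Hamiltonicity theorem for this class that allows any number of almost full crossings.

\begin{theorem}\label{thm:main}
A 7-connected weakly locally maximal 1-planar graph $G$ is Hamiltonian if
\begin{enumerate}
\item every 7-cut of $G$ isolates a vertex, or more generally, if
\item $G$ has a weakly locally maximal drawing without a pinch.
\end{enumerate}
\end{theorem}

A {\em pinch}, defined below, is a cut made of three vertices and four crossed edges in a particular position. We were not able to remove this exception, so Theorem~\ref{thm:main} falls short of settling the 7-connected case.

For full crossings one can replace each crossing by a vertex and apply Tutte's theorem \cite{FHM}. At an almost full crossing the resulting cycle may turn along the missing edge. If we instead delete one edge from each crossing, we may create many 3-cuts. We choose the deleted edges so that each surviving 3-cut is crossed by a deleted edge of a special kind, and so that these edges can be handled one after another. Each of them is then simulated by a planar gadget. The cycle that we obtain may cross itself.

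\paragraph{Preliminaries}
Graphs are finite and simple. A 7-connected graph stays connected after deleting any set of at most six vertices and edges. In a 3-connected plane graph every face is bounded by an induced cycle, and two faces share at most a vertex or an edge.

Let $H$ be a 2-connected plane graph with outer cycle $C$. A path or cycle $P$ of $H$ is {\em Tutte} if every component of $H-V(P)$ has at most three neighbours, and at most two if it meets $C$. Besides Tutte's theorem we use the following.

\begin{theorem}\label{thm:tutte}
Let $H$ and $C$ be as above.
\begin{enumerate}
\item[(a)] {\rm \cite{Thomassen}} For any $p\in V(C)$, $e\in E(C)$ and vertex $q\ne p$, there is a Tutte path from $p$ to $q$ through $e$.
\item[(b)] {\rm \cite{TY,Sanders}} Any three edges of $C$ lie on a Tutte cycle.
\end{enumerate}
\end{theorem}

\paragraph{Skeleton, cells and pinches}
Fix a weakly locally maximal drawing of a 7-connected graph $G$. As usual, adjacent edges do not cross. The {\em skeleton} $S$ is the spanning plane subgraph formed by the uncrossed edges.

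Suppose that $ac$ and $bd$ cross and that $ab$ is an edge. Then $ab$ and two half-edges form a closed curve that is crossed by at most one edge and has $c,d$ on the same side. By connectivity the other side contains no vertex. So $ab$ is uncrossed and the curve bounds an empty triangle.

We can therefore assign to each crossing a walk $abcd$ along a face of $S$, called its {\em cell}. (For a full crossing, fix any of the four choices.) We identify $abcd$ with $dcba$. Cells in the same face use different edge-sides. The edges $ac$ and $bd$ are the {\em diagonals} of the cell, and $bc$ is its {\em spine}, a term borrowed from \cite{BM}. The {\em pivot} of $ac$ is $b$, and the pivot of $bd$ is $c$.

Until Section~\ref{sec:repair}, faces, neighbours and degrees refer to $S$. For a vertex set $X$ write $X^+=X\cup N(X)$ and $\bar X=V(S)\setminus X^+$. We call $X$ a {\em side} if $X$ and $\bar X$ are non-empty and $|N(X)|=3$. The vertices of $N(X)$ are its {\em cores}. The diagonals between $X$ and $\bar X$ are its {\em escapes}.

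A side $X$ is {\em pinched} if there is a cell $abcd$ such that $d\in X$ and $b$ is the only neighbour of $c$ in $\bar X$. A {\em pinch} is a pinched side with exactly four escapes and $|X|,|\bar X|\ge2$.

\section{Cuts of the skeleton}

In this section, we describe the 3-cuts of $S$ and the diagonals that cross them.

\begin{lemma}\label{lem:skeleton}
$S$ is 3-connected, and every side has at least four escapes.
\end{lemma}
\begin{proof}
$S$ is connected, since the ends of each diagonal are joined in $S$. Suppose $U$ is a minimal cut of $S$ with $|U|\le2$. By planarity, $S-U$ has a component $A$ whose edges are consecutive around each vertex of $U$. A diagonal from $A$ to another component joins two consecutive neighbours of its pivot, which lies in $U$. So there are at most four such diagonals. Together with $U$ they disconnect $G$, a contradiction. Likewise the cores and escapes of a side disconnect $G$.
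\end{proof}

Let $X$ be a side. Both $X$ and $\bar X$ are connected, since $S$ has no $K_{3,3}$-minor. Contracting them gives a plane $K_{2,3}$, up to parallel edges and edges between cores. Hence the edges from a core to $X$ are consecutive. Moreover, for any two cores $s,t$ there is a {\em rim face} $F_X(s,t)$. It is bounded by an $s$--$t$ path through $X$, together with either the edge $st$ or an $s$--$t$ path through $\bar X$. In the second case we call it {\em open}. A face that meets $X$ and is not an open rim face has all its vertices in $X^+$, and we call it {\em interior} to $X$.

Every escape lies in an open rim face and has one of the two cores on that face as its pivot. There is at most one escape for each face and pivot. In particular, if two cores are adjacent, then there are exactly four escapes, two in each of the other rim faces. An escape $ac$ in a cell $abcd$ is {\em inner} if $a\in X$, and {\em outer} if $c\in X$. An outer escape is {\em proper} if also $d\in X$.

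\begin{observation}\label{obs}
Let $X$ be a side.
\begin{enumerate}
\item[(a)] A vertex $v\in X$ lies on two rim faces if and only if it is the only neighbour in $X$ of their common core $s$. Both faces then contain the edge $sv$.
\item[(b)] If a face contains two escapes, then each of them is inner or proper. In particular, for every vertex $v$ of degree 3 some face contains two inner escapes of $\{v\}$.
\item[(c)] If $abcd$ is a cell with $d\in X$, $c\notin X$ and $a\notin X^+$, then $bd$ is an escape.
\end{enumerate}
\end{observation}
\begin{proof}
For (a), two faces that share $s$ and $v$ share the edge $sv$. For (b), if an outer escape $ac$ is not proper, then $d$ is the second core on the face. It is not a pivot there, because the edge $cd$ belongs to the cell $abcd$. In (c), the face of the cell is an open rim face with core $c$. Its two cores are not adjacent and $b\notin X$, so $b\in\bar X$.
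\end{proof}

\begin{lemma}\label{lem:two}
No side has exactly two vertices.
\end{lemma}
\begin{proof}
Suppose $\{p,q\}$ is a side. By planarity $p$ and $q$ are not both adjacent to all cores, so we may assume that $p$ has degree 3. Some core is adjacent to both, and every such core forms a triangular face with $pq$. The vertex $p$ has at least four diagonals, at most two in each face and none in a triangle. Hence there is exactly one such core, and $q$ has degree 3 as well. Now each of $p,q$ has two inner escapes in the other face at $pq$. So $pq$ lies in two cells of that face, which is impossible.
\end{proof}

Call a 3-cut of $S$ {\em trivial} if one of its two sides is a single vertex. If there is a non-trivial 3-cut, let $Z$ be a smallest side of one. A {\em pocket} is a side contained in $\bar Z$. If all 3-cuts are trivial, there are no pockets. Note that $|\bar X|\ge2$ for every pocket $X$.

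\begin{lemma}\label{lem:root}
Every non-trivial 3-cut of $S$ has a side that is a pocket.
\end{lemma}
\begin{proof}
Let $U$ be the cut, with sides $P$ and $\bar P$, and let $T=N(Z)$. If $T$ misses $P$, then either $P\subseteq\bar Z$, or $P=Z$ by minimality. In both cases we are done. So assume that $T$ meets both $P$ and $\bar P$; then $U$ meets $Z$. By minimality, a proper subset of $Z$ with at most three neighbours has at most one vertex. We use
$$N(Z\cap P)\subseteq (U\cap Z)\cup(T\setminus\bar P),\qquad N(\bar Z\cap P)\subseteq(U\setminus Z)\cup(T\cap P),$$
and the same inclusions with $P$ and $\bar P$ exchanged.

Assume first that $|U\cap Z|\ge2$. Since $|\bar Z|\ge2$, we may assume that $\bar Z$ meets $\bar P$. This forces $|U\setminus Z|=1$, $|T\cap\bar P|=2$ and $|T\cap P|=1$. Hence $\bar Z\cap P=\emptyset$ and $|Z\cap P|\le1$. So $|P|\le2$, which contradicts non-triviality or Lemma~\ref{lem:two}.

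Now assume that $U\cap Z=\{z\}$. Each of $Z\cap P$ and $Z\cap\bar P$ has at most one vertex. By Lemma~\ref{lem:two}, $Z=\{s,z,s'\}$ and $T=\{t,h,t'\}$, where $N(s)=\{z,t,h\}$ and $N(s')=\{z,t',h\}$. The cycle $szs'h$ has no vertex on one side, so $s$ has at most one diagonal there. Hence $s$ has a diagonal in the other face at $sz$, and that face is not a triangle. Therefore $z$ and $t$ are not adjacent, and $\{z,s'\}$ is a side. This contradicts Lemma~\ref{lem:two}.
\end{proof}

The next lemma is the standard uncrossing argument.

\begin{lemma}\label{lem:uncross}
Let $X,Y$ be pockets. If $|X^+\cap Y^+|\ge3$, then $X\cup Y$ is a pocket. If $X\cap Y\neq\emptyset$, then $X\cap Y$ is a pocket. In both cases every escape of the new pocket is an escape of $X$ or of $Y$.
\end{lemma}
\begin{proof}
Every non-empty subset of $\bar Z$ has at least three neighbours, and
$$|N(X\cup Y)|+|(X^+\cap Y^+)\setminus(X\cap Y)|=6.$$
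The second set contains $N(X\cap Y)$. Under either hypothesis both terms therefore equal 3. If $X\cap Y\ne\emptyset$, this also gives $(X\cap Y)^+=X^+\cap Y^+$.
\end{proof}

{\em From now on assume that there is no pinch.} Then a pinched pocket with at least two vertices has at least five escapes. Call a proper outer escape $ac$ of $Y$, in the cell $abcd$, {\em narrow} if $c$ is the only neighbour of $b$ in $Y$.

\begin{lemma}\label{lem:narrow}
If a pocket $Y$ has a narrow escape $ac$, then $Y$ and $Y-c$ are pockets with at least five escapes each. If moreover $bc$ is the spine of only one cell, then each core of $Y$ other than $b$ is the pivot of two escapes. In that case $Y$ has only one escape with pivot $b$, or $Y-c$ has only one escape with pivot $c$.
\end{lemma}
\begin{proof}
Both $Y-c$ and $\bar Y$ are pinched sides, and $|Y-c|\ge2$ by Lemma~\ref{lem:two}. This gives the first claim. Hence neither $Y$ nor $Y-c$ has adjacent cores, and they have the same escapes at their two common cores. If both $b$ and $c$ are pivots in the second face at $bc$, then $bc$ is the spine of a second cell. Otherwise one of the two pockets has only one escape at its own core, so there are four at the common cores.
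\end{proof}

Let $ac$ be a proper outer escape of a pocket $Y$, in the cell $abcd$. Name the cores $b,u,u'$ so that the cell lies in $f=F_Y(b,u)$, and put $g=F_Y(u,u')$ and $h=F_Y(u',b)$. A {\em trap} for $ac$ is a pocket $W\subseteq Y-c$ with $d\in W$ and $|W|\ge2$ such that
\begin{itemize}
\item $W$ has exactly four escapes, two in $f$ and two in $g$, and $g$ is open for $Y$;
\item the escape of $W$ in $g$ whose pivot lies on $f$ is outer.
\end{itemize}

\begin{lemma}\label{lem:good}
Let $Y$ be a pocket such that no face contains two inner escapes of $Y$. Then $Y$ has a proper outer escape that is not narrow and has no trap, or $Y$ has two narrow escapes with the same spine, neither of which has a trap.
\end{lemma}
\begin{proof}
Let $ac$ be a proper outer escape that is narrow or shares its face with another escape of $Y$. We first show that if $ac$ has a trap $W$, then the first alternative holds.

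Let $w$ be the core of $W$ on both $f$ and $g$. Suppose $w\ne u$. Then $uw$ is an edge of both faces, and $u$ is the only neighbour of $w$ in $\bar W$. The escape of $W$ with pivot $w$ in $f$ is outer, since otherwise $W$ would be a pinch. The one in $g$ is outer by definition. So in both faces $uw$ belongs to a cell that ends at $u$, and $u$ is not the pivot of any escape of $Y$. Then $Y$ has only four escapes and only one in $f$. This contradicts the choice of $ac$, by Lemma~\ref{lem:narrow}.

So $w=u$, and there is a cell $a'uc'd'$ in $g$ with $c',d'\in W$. The diagonal $a'c'$ is a proper outer escape of both $W$ and $Y$. It is not narrow for $Y$, by Lemma~\ref{lem:narrow} applied to $W$. Suppose it has a trap $W'$; the escapes of $W'$ lie in $g$ and $h$. Since $d'\in W\cap W'$, Lemma~\ref{lem:uncross} shows that $W\cap W'$ is a pocket with an escape in $f$ or $h$.
\begin{itemize}
\item If $f$ meets $W'$, then $f$ is the third rim face of $W'$ and contains $c'$. By Observation~\ref{obs}(a), $a'c'$ is narrow for $Y$, a contradiction.
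\item If $h$ meets $W$, then $h$ is the third rim face of $W$ and contains $c$. So $f$ and $h$ share the edge $bc$, and $W$ is a pinch, a contradiction.
\end{itemize}
Thus $a'c'$ has no trap, as required.

Some face contains two escapes of $Y$, and one of them, say $ac$, is proper outer. If $ac$ is not narrow, we are done by the above. If it is narrow and its spine lies in a second cell, then that cell gives a second narrow escape, because neither $Y$ nor $Y-c$ has adjacent cores. We then apply the above to both escapes.

In the remaining case, Lemma~\ref{lem:narrow} shows that $g$ contains two escapes of $Y$. One of them, say $e$, is proper outer for both $Y$ and $Y-c$. Suppose $e$ is narrow and its spine belongs to only one cell. Applying Lemma~\ref{lem:narrow} to $e$ gives two escapes of $Y$ with pivot $b$ and two escapes of $Y-c$ with pivot $c$. This contradicts the same lemma applied to $ac$. So one of the earlier cases applies to $e$.
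\end{proof}

\section{Finding a Hamiltonian cycle}

In this section, we prove Theorem~\ref{thm:main}. We first choose a plane subgraph of $G$ and then repair its 3-cuts.

\subsection{Choosing diagonals}

\begin{lemma}\label{lem:choose}
One can add one diagonal of each cell to $S$ so that the resulting plane graph $M$ has the following property. Its 3-cuts are the sets $N(X_1),\dots,N(X_r)$, where each $X_i$ is a pocket with at least two vertices and has an outer escape $a_ic_i$ (with $c_i\in X_i$) such that
\begin{enumerate}
\item[(1)] $a_i\notin X_j$ whenever $j>i$;
\item[(2)] if $X_j\subsetneq X_i$ then $j>i$, and if moreover $c_i\in X_j$ then $a_jc_j=a_ic_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each face of $S$ an arbitrary direction. In a cell $abcd$, listed in the direction of its face, we {\em keep} $ac$ and {\em drop} $bd$. We will change some directions, and we will {\em switch} some cells by exchanging the roles of their diagonals. When switching $abcd$ drops $bd$, the vertex $d$ becomes {\em marked}. The graph $M$ will consist of $S$ and the diagonals kept at the end.

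Some diagonals will be {\em secured} and others {\em released}. A secured diagonal is kept and stays kept. A pocket is {\em active} if none of its escapes has been secured or released. We use three facts throughout.
\begin{enumerate}
\item[(A)] Let $Y$ be a maximal active pocket and $X\not\subseteq Y$ an active pocket. Then $|X^+\cap Y^+|\le2$ by Lemma~\ref{lem:uncross}. So $X$ contains no vertex of $Y$, no vertex of a face interior to $Y$, and no core of $Y$ that has two neighbours in $Y$.
\item[(B)] We only secure diagonals in open rim faces of maximal active pockets. By (A), a face interior to an active pocket therefore contains no secured diagonal. It contains no switched cell either, since we secure the kept diagonal of such a cell.
\item[(C)] If a face contains two inner escapes of a side $X$, then its direction keeps one of them. So one of them is kept, unless $X$ contains a vertex marked by a cell of that face.
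\end{enumerate}

We now describe how to {\em clear} a maximal active pocket $Y$ that contains no marked vertex. Afterwards no pocket in $Y$ is active. The procedure marks only vertices of $Y$, redirects only faces interior to $Y$, and secures only diagonals in faces that meet $Y$.

\step{Step 1: Use a kept escape.}
If $Y$ has a kept escape, secure it, clear the maximal active pockets in $Y$ one at a time, and stop.

\step{Step 2: Switch a cell.}
Otherwise Lemma~\ref{lem:good} applies, by (C). We claim that it provides an escape $ac$, in a cell $abcd$, for which $bd$ has not been secured. We switch this cell and secure $ac$. If $ac$ is narrow, we also secure the kept diagonal $bx$ of the second cell $a'bcx$ with spine $bc$. Now no active pocket contains $c$. In the narrow case none contains $b$ either, since by (A) it would have the escape $bx$.

To prove the claim, suppose $bd$ was secured earlier. It was not secured as the extra diagonal of an earlier narrow case, since $c$ is still in an active pocket. So it was secured as an escape of a maximal active pocket $X$. If $d\in X$, then $Y\subseteq X$ and $b\in X^+$, which is impossible. Hence $b\in X$, and $ac$ is narrow by (A). From then on no active pocket contained $b$. So this happened to at most one of the two cells with spine $bc$, and we use the other one.

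Define $u,u',f,g,h$ as for traps. Call an active pocket $W\subseteq Y$ {\em marked} if $d\in W$. By Observation~\ref{obs}(c), $bd$ is an escape of $W$. Name the cores of $W$ as $c,w,z$ with $f=F_W(c,w)$, and put $k_W=F_W(c,z)$. The face $k_W$ is interior to $Y$. Otherwise $c$ would lie on two rim faces of $Y$, so $ac$ would be narrow and $bx$ would be an escape of $W$.

\step{Step 3: Redirect the faces at $c$.}
Let $k$ be a face interior to $Y$ that contains $c$. If $k$ contains a diagonal with pivot $c$, direct $k$ so that this diagonal is kept. Otherwise list the edges at $c$ in cyclic order, starting with $cd$ and ending with $cb$. Direct $k$ so that it leaves $c$ along the earlier of its two edges at $c$. For every marked pocket $W\ne\{d\}$ this gives:
\begin{enumerate}
\item[(D)] If $W$ has no kept escape, then any escape of $W$ in $k_W$ is outer and has pivot $z$.
\end{enumerate}
Indeed, if $k_W$ is open, then a diagonal with pivot $c$ in it is a kept escape. If there is no such diagonal, then $k_W$ runs from $c$ through $W$ to $z$, so an inner escape with pivot $z$ is kept.

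Property (D) survives the clearing of an unmarked maximal active pocket $X\subseteq Y$. By (A), the faces that this redirects do not meet $W$. A diagonal dropped by a switch has its pivot and its marked end in $X$, so it is not one of the kept escapes just described.

\step{Step 4: Remove the remaining pockets.}
As long as $Y$ contains an active pocket, perform a round consisting of the first of the following cases that applies.

\smallskip\noindent{\em Case 1: $\{d\}$ is a maximal active pocket.}
If it has a kept escape, secure it. Otherwise, by (C) and Observation~\ref{obs}(b), each of the two faces at $d$ other than $f$ contains exactly one of its escapes. Let $W^*$ be the maximal active pocket that contained $d$ at the start of the previous round, or $W^*=Y$ in the first round. Then $W^*\ne\{d\}$. One of the two faces is interior to $W^*$, since otherwise all three neighbours of $d$ would be cores of $W^*$ by Observation~\ref{obs}(a). This face had no secured diagonal at that time, by (B), and has received none since, by (A). Redirect it so that its escape is kept, and secure that escape.

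\smallskip\noindent{\em Case 2: Some maximal active pocket in $Y$ is unmarked.}
It contains no marked vertex, because vertices marked during completed calls lie in no active pocket. Clear it.

\smallskip\noindent{\em Case 3: The only maximal active pocket in $Y$ is a marked pocket $W\ne\{d\}$.}
If $W$ has a kept escape, secure it. Otherwise release an outer escape of $W$ whose end in $\bar W$ is {\em free}, meaning that it lies in no active pocket.

We must show that such an escape exists, so suppose not. All vertices of $Y\setminus W$ are free. By (A), so is every core of $Y$ that lies on a face interior to $Y$ or has two neighbours in $Y$. By (D), $W$ therefore has no escape in $k_W$. So it has exactly four escapes, two in $f$ and two in $F_W(w,z)$. By (C), one of the latter is outer. Its end $t\in\bar W$ is not free, so $F_W(w,z)$ is an open rim face of $Y$. It is not $h$, because $w\notin\{a,b,c\}$ lies on $f$. So it is $g$. Since $ac$ has no trap, this outer escape has pivot $z$.

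As $t\notin Y$, either $z=u'$, or $t=u'$ and $z$ is the only neighbour of $u'$ in $Y$. In both cases $z$ lies on $h$. Since $W$ is not a pinch, $c$ has a neighbour $n\ne b$ in $\bar W$. Then $b$ is not on $k_W$, so $k_W\ne h$. Consider the closed curve that follows $bc$, passes through $k_W$ to $z$, and returns through $h$. It separates $n$ from $d$. So $n$ lies in a side with cores $b,c,z$. Since $b$ and $c$ are adjacent, this side has an escape with pivot $c$ in its rim face between $c$ and $z$. In particular $c$ and $z$ are not adjacent, so this face is $k_W$ and is open for $W$. Thus the same diagonal is an escape of $W$ in $k_W$, a contradiction.

\smallskip
Each round makes some pocket inactive, so the procedure ends. If there are any pockets, we apply it to $\bar Z$.

\step{Step 5: Vertices of degree 3.}
We show that every vertex of degree 3 in $S$ has a kept diagonal at the end. For an unmarked vertex this follows from (C) and Observation~\ref{obs}(b).

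Now let $d$ be marked. The pocket $\{d\}$ is inactive at the end, so it suffices to show that no release made it inactive. A release whose end in $W$ is $d$ leaves no active pocket containing $d$, so it cannot precede the marking of $d$. Hence it would occur in Case~3 of the call that marked $d$.

Suppose that this call releases $td$, with pivot $s$, in a face $F$. The vertex $d$ is not on a spine in $f$, so $F\ne f$. By Observation~\ref{obs}(a), $W-d$ is a pocket with core $d$. It has at least two vertices by Lemma~\ref{lem:two}.
\begin{itemize}
\item If $F=k_W$, then $s=z$ by (D). So $W-d$ has the adjacent cores $d,z$, and it needs an escape with pivot $d$ in $f$. There is none.
\item If $F=F_W(w,z)$, then $W-d$ has the adjacent cores $c,d$, and hence exactly four escapes. The neighbours of $d$ are $c$, $w$ and a vertex $x\in W-d$, so the cell of $td$ is $twdx$. Then $W-d$ is a pinch.
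\end{itemize}
Both cases are impossible.

\step{Step 6: The list.}
A 3-cut of $M$ is a 3-cut of $S$ with no kept escape. By Step~5 it is non-trivial, so by Lemma~\ref{lem:root} one of its sides is a pocket. This pocket became inactive through a release. List these pockets by the time of that release, breaking ties by decreasing size, and let $a_ic_i$ be the released diagonal.

The vertex $a_i$ was free, which gives (1). The release made inactive exactly those active pockets that contain $c_i$, and $a_ic_i$ is an outer escape of each of them. This gives (2).
\end{proof}

\subsection{Repairing the 3-cuts}\label{sec:repair}

We need some consequences of Theorem~\ref{thm:tutte}.

\begin{lemma}\label{lem:paths}
Let $K$ be a 4-connected plane graph whose outer face is a triangle. Call its three outer vertices {\em corners}, and let $X$ be the set of the other vertices. Call a path {\em covering} if it contains $X$ and no edge of the triangle. Let $p$ be a corner and let $q\ne p$ be any vertex.
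\begin{enumerate}
\item[(a)] For any set $I$ of at most one corner other than $p,q$, there is a covering $p$--$q$ path whose corners other than $p,q$ are exactly those in $I$.
\item[(b)] If $q\in X$ is adjacent to $p$, there is a covering $p$--$q$ path through all corners.
\item[(c)] If $q\in X$, there is a Hamiltonian $p$--$q$ path that uses the triangle edge opposite $p$ and no other triangle edge.
\end{enumerate}
\end{lemma}
\begin{proof}
Every non-empty proper subset of $X$ has at least four neighbours in $K$. In each case we find a path or cycle $P$ that meets $X$ and show that a component of $X\setminus V(P)$ would have at most three neighbours. The graphs $H$ below are 2-connected, because $K$ is 4-connected and an edge cut contains at most two edges of a triangle.

(a) Obtain $H$ by deleting the triangle edges and the unwanted corners. Its outer cycle contains the remaining corners and all neighbours in $H$ of the deleted ones. Take a Tutte path $P$ from $p$ to $q$ through an outer edge $e$. If $I\ne\emptyset$, choose $e$ at the corner in $I$. If at most one corner was deleted, we are done. If two were deleted, choose $e$ at a vertex $y\in X$ of the inner face of $K$ at the edge joining them. The neighbours of these two corners lie on different $p$--$y$ arcs of the outer cycle of $H$. Since $P$ joins $p$ to $y$, no component is adjacent to both corners, and again we are done.

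(b) Let $n\in X$ be a neighbour of $p$ next to $q$ in the cyclic order at $p$. Obtain $H$ by deleting $p$ and the opposite triangle edge, and adding $qn$ along $qpn$ if it is absent. Take a Tutte cycle through $qn$ and an outer edge at each remaining corner. It is Hamiltonian in $H$. Replace $qn$ by $np$.

(c) Obtain $H$ by deleting the two triangle edges at $p$, and take a Tutte path through the third.
\end{proof}

\begin{proof} (of Theorem~\ref{thm:main})
We first check that the first condition excludes a pinch. Suppose $X$ is a pinch. Its four escapes are disjoint, since otherwise the cores, a common end and two edges would disconnect $G$. Take the cores, the ends in $X$ of two escapes, and the ends in $\bar X$ of the other two. This is a 7-cut. Every other vertex has at most six neighbours of $G$ in it, so it isolates no vertex.

Now take $M$ and $X_1,\dots,X_r$ from Lemma~\ref{lem:choose}.

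\step{Step 1: Insert gadgets.}
We build 3-connected plane graphs $M_r=M,M_{r-1},\dots,M_0$ such that every 3-cut of $M_i$ is $N(X_j)$ for some $j\le i$. If $N(X_i)$ is not a cut of $M_i$, set $M_{i-1}=M_i$.

Otherwise let $X'$ be the side of this cut in $M_i$ that has arisen from $X_i$. Let $abcd$ be the cell of $a_ic_i$, with $a=a_i$ and $c=c_i$. Name the cores $b,u,u'$ so that $u$ lies on the face of the cell.

The vertices $a,c,d$ are still present in $M_i$. For $a$ this follows from (1). If $c$ or $d$ had been deleted, it would lie in a replaced pocket $X_j$. This pocket avoids $N(X_i)$, so $X_j\subseteq X_i$. If $c\in X_j$, then by (2) the gadget of $X_j$ was joined to $a$, which destroys the cut $N(X_i)$. If $d\in X_j$ and $c\notin X_j$, then the kept diagonal $bd$ is an escape of $X_j$ by Observation~\ref{obs}(c), which is also impossible.

Delete $X'$ and insert a 4-connected plane graph $\Gamma$ with at least 13 outer vertices, such as an antiprism. Join each of $b,u,u'$ to four consecutive outer vertices of $\Gamma$, and join $a$ to one, using 13 distinct vertices. Draw the edges at the cores in place of the deleted ones, and the edge at $a$ along the dropped diagonal $ac$. This is $M_{i-1}$.

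Let $U$ be a cut of $M_{i-1}$ with $|U|\le3$. The graph $\Gamma-U$ is connected and adjacent to every core outside $U$. So a component $P$ of $M_{i-1}-U$ that avoids $\Gamma$ contains no core, and its neighbours in $M_i$ lie in $U\setminus V(\Gamma)$. Hence $U$ avoids $\Gamma$ and is a 3-cut of $M_i$ with side $P$. Since $a\notin P$, we have $U\ne N(X_i)$. This proves the invariant. It also shows that the sides of a surviving cut change only by the replacement, so $X'$ is well defined.

\step{Step 2: The deleted part is 4-connected.}
Let $K$ consist of the subgraph of $M_i$ on $X'\cup\{b,u,u'\}$, with the outer triangle $buu'$ completed. If $K$ is not 4-connected, then some non-empty proper subset of $X'$ has exactly three neighbours in $M_i$. They form a set $N(X_j)\subseteq X_i^+$ with $j<i$. The set $\bar X_i$ is connected, contains $Z$ and avoids $N(X_j)$. Hence $X_j\subsetneq X_i$, contrary to (2).

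The edges $ba,bd,bc$ are consecutive at $b$ in $G$, and hence in $M_i$. So in $K$ either $d=u$ and $bu,bc$ are consecutive, or $bu,bd,bc$ are consecutive.

\step{Step 3: Remove the gadgets.}
Let $G_i$ be $M_i$ together with all edges of $G$ whose ends lie in $M_i$, so that $G_r=G$. The graph $M_0$ is 4-connected, so $G_0$ is Hamiltonian by Tutte's theorem. It remains to turn a Hamiltonian cycle of $G_{i-1}$ into one of $G_i$.

The cycle edges incident with $\Gamma$ form one or two disjoint paths with ends in $\{a,b,u,u'\}$, and $a$ is not an inner vertex of them. Assume first that there is one path $Q$. We replace it by a path through $X'$ with the same ends and the same cores.
\begin{itemize}
\item If $a\notin Q$, use Lemma~\ref{lem:paths}(a).
\item If $a\in Q$ and $b$ is an inner vertex of $Q$, use the edge $ab$ and a covering path from $b$ to the other end.
\item Otherwise use the edge $ac$ and a covering path from the other end to $c$. It exists by Lemma~\ref{lem:paths}(a) or (b).
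\end{itemize}

Now assume that there are two paths. If they join $a$ to $b$ and $u$ to $u'$, use the edge $ab$ and a covering $u$--$u'$ path that avoids $b$. Otherwise, by planarity, they join $a$ to $u$ and $b$ to $u'$. Apply Lemma~\ref{lem:paths}(c) with $p=b$ and $q=c$, delete $uu'$, and add $ac$. This gives two paths that cover $X'$ and have the same four ends as before. If they are paired as before, we are done.

If not, they join $b$ to $u$ and $a$ to $u'$. The path from $c$ to $u'$ and the edges $u'b,bc$ form a cycle of $K$, which forces the path from $b$ to $u$ to start with $bd$. Substituting the two paths gives either a Hamiltonian cycle, or two cycles, one through $ac$ and one through $bd$. In the latter case replace $ac,bd$ by $ab,cd$ to merge them. (A similar exchange is used in \cite{FHM}.)
\end{proof}

\section{Open problems}

The most immediate gap is the pinch. Its absence is used only in Lemmas~\ref{lem:narrow}--\ref{lem:choose}; the gadgets of Section~\ref{sec:repair} work without it. Is every 7-connected weakly locally maximal 1-planar graph Hamiltonian?

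For 6-connected graphs the skeleton may have 2-cuts, and a side may have only three escapes. The choice of diagonals would then need a new idea. For crossings that lack two or more edges, a crossed edge need not join two consecutive neighbours of a vertex of the skeleton. Whether all 6- or 7-connected 1-planar graphs are Hamiltonian remains open.

\end{document}
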